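\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}. }{\hfill$\Box$\par\medskip}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\Pic{\mathrm{Pic}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ka{\kappa}
\def\ve{\varepsilon}
\def\om{\omega}
\def\bE{\bar{E}}
\def\la{\langle}
\def\ra{\rangle}
\title{\bf On Algebraic Solutions to the \\ Elliptic Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all non-Riccati algebraic solutions to Sakai's elliptic
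Painlev\'e equation with non-torsion step. Up to B\"acklund
transformations they form a three-parameter family with two branches and
a one-parameter family with three branches. Each of them is fixed by an
automorphism of the space of initial conditions. The proof adapts a method
devised by Iwasaki for Painlev\'e VI: the ON/OFF data of a solution impose
linear equations on the parameters, and these are confronted with
positivity in a Weyl alcove.
\end{abstract}

\section{Introduction}\label{sec:intro}

Schwarz's list for the hypergeometric equation has a nonlinear counterpart
in the list of algebraic solutions to Painlev\'e VI, completed by Lisovyy
and Tykhyy \cite{LT}. In Sakai's theory \cite{Sakai}, Painlev\'e VI and all
the other differential and discrete Painlev\'e equations are degenerations
of the elliptic Painlev\'e equation, and one would like to have a list for
this equation too. Its Riccati solutions were found in \cite{MSY,KMNOY} and
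are governed by the elliptic hypergeometric equation. Its other algebraic
solutions have, as far as we know, not been classified. For some of the
degenerate discrete equations there are constructions such as
\cite{Masuda} and non-existence theorems such as \cite{Nishioka}. A general
source of algebraic solutions is the set of fixed points of a symmetry.
Such symmetries were classified by Tsuda, Okamoto and Sakai \cite{TOS} in
the differential case and by Bershtein and Shchechkin \cite{BS} in the
$q$-difference case. The example of Painlev\'e VI shows, however, that an
equation may have many algebraic solutions of other origins.

We prove that the elliptic equation has no such further solutions off its
Riccati curves (Theorem \ref{thm:main}). No genericity is assumed for the
parameters or for the elliptic curve, and no computer is used.

The plan of the proof comes from Iwasaki \cite{Iwasaki}. He records by
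``ON/OFF data'' which special points an algebraic solution to Painlev\'e VI
passes through, and obtains from them a linear equation for the parameters.
He then moves the parameters into an alcove, where a positivity condition,
his ``territory problem'', excludes solutions on certain strata. Our
special loci are the curves flopped by the time evolution
(\S\ref{sec:flop}), and our linear equations come from Abel's theorem
(\S\ref{sec:linear}), so the Riemann--Hilbert correspondence is not needed.
Positivity now works on the whole alcove (\S\ref{sec:territory}). It leaves
four cases of equality, which are settled by the classical geometry of
del Pezzo surfaces (\S\S\ref{sec:const}--\ref{sec:cubic}), for which we
refer to \cite[Chapters 8 and 9]{Dolgachev}.

\section{The Elliptic Painlev\'e Equation}\label{sec:eq}

We recall the equation from \cite{Sakai,MSY,KNY}. Let $J=\C/\Lambda$ be an
elliptic curve with Weierstrass function $\wp$, and $J[k]$ its $k$-torsion
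subgroup. For $\zeta\in J[2]$ let $\iota_\zeta$ be the M\"obius map
$\wp(x)\mapsto\wp(x+\zeta)$. Fix $u=(u_1,\dots,u_8)\in\C^8$ and put
\[
q=4h=u_1+\dots+u_8 .
\]
Throughout, {\sl $q$ is not a torsion point of $J$}. For
$4s\notin\Lambda$ the map
\[
x\mapsto(y,z)=(\wp(x-s),\,\wp(x+s))
\]
embeds $J$ as a curve $D\subset\P^1\times\P^1$. Let $X_s=X_s(u)$ be
obtained by blowing up successively the points $u_1,\dots,u_8$ of (the
strict transform of) $D$. They may coincide. The lattice $\Pic\,X_s$ is
spanned by the fiber classes $F_y,F_z$ of $y,z$ and the total exceptional
classes $E_1,\dots,E_8$. Put
\[
\de=[D]=2F_y+2F_z-E_1-\dots-E_8,\qquad \al=F_z-F_y .
\]
Define the linear map $\chi=\chi_s:\Pic\,X_s\to\C$ by $\chi(F_y)=2s$,
$\chi(F_z)=-2s$ and $\chi(E_i)=u_i$. Modulo $\Lambda$, the number
$\chi(L)$ is the sum of the divisor cut by $L$ on $D$.

The classes $F_y'=F_z$, $F_z'=\de+2F_z-F_y$ and $E_i'=F_z-E_i$, the last
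taken in reverse order, define another blow-down to $\P^1\times\P^1$. In
the coordinate $x'=x+2s+h$ on $D$, which replaces $\chi(L)$ by
$\chi(L)+(2s+h)\,L\cdot\de$, it gives an isomorphism
\[
X_s(u)\to X_{s+h}(u'),\qquad (y,z)\mapsto(z,w),\qquad u_i'=h-u_i,
\]
called the {\sl half step}. The {\sl elliptic Painlev\'e equation} is the
composition $T:X_s(u)\to X_{s+2h}(u)$ of two half steps. It satisfies
\begin{equation}\label{eqn:T}
(T^{\pm1})^*L=L\pm(L\cdot\de)\,\al+(L\cdot\de\mp L\cdot\al)\,\de .
\end{equation}
Although we shall not use it, we quote the explicit form of the half step
from \cite{NTY}, in our normalization. For $z=\wp(\xi)$ it reads
\begin{multline*}
\frac{y-\wp(\xi-2s)}{y-\wp(\xi+2s)}\cdot
\frac{w-\wp(\xi-2s-2h)}{w-\wp(\xi+2s+2h)}\\
=\frac{\sigma(\xi+2s)^2\,\sigma(\xi+2s+2h)^2}
{\sigma(\xi-2s)^2\,\sigma(\xi-2s-2h)^2}
\prod_{i=1}^8\frac{\sigma(\xi-s-u_i)}{\sigma(\xi+s+u_i)} .
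\end{multline*}

Any other blow-down with the same $\al$ presents the same equation with new
parameters. These changes come from the affine Weyl group of type
$E_7^{(1)}$. It is generated by the permutations of the $u_i$ and the
reflection in $F_y+F_z-E_1-E_2-E_3-E_4$. When $U=u_1+u_2+u_3+u_4$ is not in
$\Lambda$, this reflection gives a new blow-down, with parameters
\begin{equation}\label{eqn:refl}
u_i\mapsto u_i-U/2\quad(i\le4),\qquad u_i\mapsto u_i+U/2\quad(i\ge5).
\end{equation}
We call these changes, the half step and their compositions
{\sl B\"acklund transformations}.

For $\zeta\in J[2]$ the map $(\iota_\zeta,\iota_\zeta)$ identifies $X_s$
with $X_{s+\zeta}$. So the surfaces form a family over the time
$t=2s\in J$, and $T$ is a birational self-map of the total space covering
$t\mapsto t+q$. Both depend only on the image of $u$ in $J^8$. An
{\sl algebraic solution} is a $T$-invariant irreducible curve in the total
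space that dominates $J$ and is not contained in the union of the curves
$D$. Its {\sl degree} is its number of branches over $J$. It is a
{\sl Riccati solution} if for general $s$ it lies on a nodal curve, that
is, a smooth rational $(-2)$-curve, of $X_s$. Here and below ``general''
means outside a countable set.

\begin{problem}\label{prob}
Find all non-Riccati algebraic solutions to the elliptic Painlev\'e
equation.
\end{problem}

\section{The List}\label{sec:list}

There are two families of solutions that come from symmetry. The parameters
are now read in $J$.

\begin{example}[Order two]\label{ex:two}
Let $\om\in J$ have order two and let
\[
u=(a_1,\,a_1+\om,\,\dots,\,a_4,\,a_4+\om),\qquad 2(a_1+a_2+a_3+a_4)=q .
\]
Then $(\iota_\om,\iota_\om)$ lifts to an involution of $X_s$. It has four
fixed points, given by
\[
y,z\in\{\wp(\xi)\,:\,2\xi=\om\}.
\]
Let $*$ exchange these two values. The monodromy in $t$ is
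$(y,z)\mapsto(y^*,z^*)$, so the fixed points form two irreducible curves of
degree $2$. The half step preserves fixed points and commutes with the
monodromy. Hence it acts on all four as $(y,z)\mapsto(z,y)$, or on all four
as $(y,z)\mapsto(z,y^*)$. The symmetry $(y,z,s)\mapsto(z,y,-s)$ exchanges
the forward and backward half steps, so the two half steps are of the same
kind. Thus $T$ acts as the identity or as the monodromy, and both curves
are algebraic solutions.
\end{example}

\begin{example}[Order three]\label{ex:three}
Put $u_9=-u_1-u_2-u_3$. For any $u$ the class
\[
H_1=2F_y+F_z-E_1-E_2-E_3
\]
presents the general $X_s$ as the blow-up of $\P^2$ at the points
$t-u_1$, $t-u_2$, $t-u_3$, $u_4,\dots,u_9$ of the cubic $D$ (see
\S\ref{sec:flop}). Let $\eta\in J$ have order three and let
\[
u=(a,\,a+\eta,\,a-\eta,\,b,\,b+\eta,\,b-\eta,\,-3a+\eta,\,-3a-\eta),
\qquad 3(b-a)=q .
\]
The nine points form three cosets of $\la\eta\ra$. So the translation by
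$\eta$, which extends linearly to $\P^2$, lifts to an automorphism of
$X_s$. This automorphism fixes $\al$ and $\de$. It commutes with $T$ by
(\ref{eqn:T}), since an automorphism is determined by its actions on
$\Pic\,X_s$ and $D$. Its fixed points are the vertices of the triangle
whose sides cut out the cosets $x+\la\eta\ra$ with $3x=t+u_9$. The
monodromy in $t$ permutes them transitively, so they form one algebraic
solution of degree $3$.
\end{example}

\begin{theorem}\label{thm:main}
Every non-Riccati algebraic solution to the elliptic Painlev\'e equation is
carried by a B\"acklund transformation to one of the solutions in Examples
$\ref{ex:two}$ and $\ref{ex:three}$. In particular its degree is $2$ or
$3$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The general $X_s$ has a nodal curve only if a difference $u_i-u_j$
with $i\ne j$, or a sum of four of $u_1,\dots,u_8$, is an integer multiple
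of $q$. This does not happen for generic members of the two families, which
are therefore non-Riccati.
\item The two automorphisms are the elliptic versions of the foldings of
types $4A_1$ and $3A_2$ found in \cite{BS} for the $q$-Painlev\'e equation
of type $E_8^{(1)}$. The content of Theorem \ref{thm:main} is that the list
is complete.
\end{enumerate}
\end{remark}

\section{Flops and ON/OFF Data}\label{sec:flop}

Fix a non-Riccati algebraic solution. The branch locus of its normalization
over $J$ is finite and invariant under $t\mapsto t+q$, hence empty. So the
normalization is an elliptic curve on which $T$ acts by a translation.
After changing $u_1$, and with it $q$, by a period, we can parametrize the
solution as
\[
P(s)\in X_s,\qquad s\in B=\C/\Lambda',\qquad TP(s)=P(s+2h),
\]
with a lattice $\Lambda'\subset3\Lambda$. The half step gives a solution
$P'$ with parameters $u'$. Objects attached to $P'$ will carry a prime.

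A {\sl frame} is a basis $(H;e_1,\dots,e_9)$ of $\Pic\,X_s$ that comes from
a presentation of the general $X_s$ as a successive blow-up of $\P^2$. We
also write it as $(F_1,F_2;E_1,\dots,E_8)$, where $F_i=H-e_i$,
$E_1=H-e_1-e_2$ and $E_j=e_{j+1}$ for $j\ge2$. Its {\sl simple roots} are
\[
F_2-F_1,\qquad F_1-E_1-E_2,\qquad E_j-E_{j+1}\quad(1\le j\le7).
\]
Embed $J$ as the Weierstrass cubic. The {\sl model} of a frame is the
successive blow-up of $\P^2\times B$ along the nine sections
$\chi_s(e_l)-\chi_s(H)/3$ of the strict transform $\D$ of $J\times B$. It
is smooth over all of $B$. It is also the successive blow-up of a family of
ruled surfaces, with ruling $F_1$, along eight sections with exceptional
divisors $E_1,\dots,E_8$. The solution $P$ is a section of every model. A
divisor $L$ on the generic fiber is identified with its closure. If $L$
does not contain $P$, then $P^*L$ is a divisor on $B$, which depends on the
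model.

Let $\be$ be a simple root with $\be\cdot\al\ne0$. The points of $B$ where
$\chi_s(\be)=\chi_0(\be)+2s\,\be\cdot\al$ vanishes in $J$ are the
{\sl walls} of $\be$. Over a wall, $\be$ is the class of a nodal curve
disjoint from $\D$. We say that the wall is ON if $P$ passes through this
curve and OFF otherwise. Let $\ve_\be$ be the reduced divisor of ON walls.

\begin{lemma}\label{lem:flop}
The reflection in $\be$ gives a new frame, whose model is the flop of the
old one along these nodal curves. Under the flop, $P^*L$ changes into
$P^*L+(L\cdot\be)\,\ve_\be$.
\end{lemma}

\begin{proof}
In one of the two descriptions of the model, the reflection exchanges two
consecutive blow-ups whose centers meet transversally over the walls. This
is the Atiyah flop. On the common blow-up, the new pull-back of $L$ is the
old one plus $L\cdot\be$ times the exceptional divisor. Being a section,
$P$ meets that divisor with multiplicity one over each ON wall and nowhere
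else.
\end{proof}

Let $Y$ be the frame $(F_y,F_z;E_1,\dots,E_8)$ and $Z$ its reflection in
$\al$. We use the same letters for the models. Put
\[
\bE_i=F_y-E_i,\qquad \be^y_{ij}=F_y-E_i-E_j,\qquad
\be^z_{ij}=F_z-E_i-E_j .
\]
Starting from $Y$, reflect in the $28$ roots $\be^y_{ij}$ $(i<j)$ in
lexicographic order. Each is simple when its turn comes. After those with
$i\le2$ we are at the frame
\begin{equation}\label{eqn:W}
W=(F_y,G;E_3,\dots,E_8,\bE_2,\bE_1),\qquad G=F_y+F_z-E_1-E_2,
\end{equation}
whose plane is given by $H_1$. After all of them we are at the frame $Z'$
at time $s-h$. In the same way the $\be^z_{ij}$ lead from $Z$ to $Y'$ at
time $s+h$. The divisors $\ve_\al$, $\ve^y_{ij}=\ve^y_{ji}$ and
$\ve^z_{ij}=\ve^z_{ji}$ of these flops are the {\sl ON/OFF data} of $P$.

\begin{lemma}\label{lem:miss}
The section $P$ is disjoint from $\D$ in all these models. For general $s$
the point $P(s)$ lies on no curve of negative self-intersection.
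\end{lemma}

\begin{proof}
The map $T$ is a composition of flops away from $\D$. So the finite set of
$s$ with $P(s)\in\D$ is independent of the model and invariant under
$s\mapsto s+2h$, hence empty. By adjunction a negative curve is nodal or a
$(-1)$-curve. If $P$ lay on a $(-1)$-curve $L$, it would also lie on the
$(-1)$-curve $T^*L\ne L$. But $L\cdot T^*L=0$ by (\ref{eqn:T}).
\end{proof}

From now on $H=F_y+F_z-E_1$, $e_1=F_z-E_1$ and $e_2=\bE_1$ refer to $Y$.
Since $\chi(H)=-u_1$, the plane of $Y$ is blown up at two moving points
$-2s-u_1$, $2s-u_1$ and seven fixed points $u_2,\dots,u_8$. Put
$L_{jl}=H-E_j-E_l$ for distinct $j,l\ge2$. Each of the classes $E_i$,
$\bE_i$, $F_z-E_i$, $L_{jl}$ contains a unique effective divisor on the
generic fiber, and it consists of negative curves. By Lemma \ref{lem:miss}
its pull-back by $P$ is {\sl effective in every model}. For $E_i$ and
$L_{jl}$ the pull-backs in $Y$ and $Z$ agree. Passing from $Y$ to $W$, and
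doing the same from $Z$, we find that in $Y$
\begin{equation}\label{eqn:L}
P^*L_{2j}\ge\ve^y_{12}+\ve^y_{1j}+\ve^y_{2j},\qquad
P^*L_{2j}\ge\ve^z_{12}+\ve^z_{1j}+\ve^z_{2j}\qquad(j\ge3).
\end{equation}

\section{Linear Equations for Parameters}\label{sec:linear}

Choose a $\mathbb{Q}$-linear map $\nu:\C\to\mathbb{R}$ with
$\nu(\Lambda)=0$ and $\nu(h)=1$, and put
\[
\ka_i=\nu(u_i),\qquad\mbox{so that}\qquad \ka_1+\dots+\ka_8=4,\qquad
\ka_i'=1-\ka_i .
\]
For a divisor $A=\sum c_b[b]$ on $B$ define its normalized degree and its
moment by
\[
\deg A=\frac{\sum c_b}{[\Lambda:\Lambda']},\qquad
\la A\ra=\frac{\sum c_b\,\nu(b)}{[\Lambda:\Lambda']} .
\]
Both depend only on the linear equivalence class of $A$. On the walls of
$\al$, $\be^y_{ij}$, $\be^z_{ij}$ the function $\nu(s)$ takes the
respective values
\begin{equation}\label{eqn:nu}
0,\qquad (\ka_i+\ka_j)/2,\qquad -(\ka_i+\ka_j)/2 .
\end{equation}
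Let $m_y$ and $\mu_y$ be the degree and moment of a general fiber of the
function $y(P)$ on $B$, and define $m_z$, $\mu_z$ likewise. Working in $Y$,
put $\tau_i=P^*E_i$ and
\begin{gather*}
m=m_y+m_z,\qquad d_i=\deg\tau_i,\qquad d=d_1+\dots+d_8,\\
\ell=\deg P^*H,\qquad n=\deg\ve_\al,\qquad
f_{ij}=\deg(\ve^y_{ij}+\ve^z_{ij}).
\end{gather*}
These numbers are nonnegative, and $m'=m$. The walls of $\al$ are given by
$4s=0$, so $n\le16$. We set $f_{ii}=0$.

\begin{theorem}\label{thm:linear}
For $i=1,\dots,8$ we have
\begin{align}
m+4&=2d_i+2d_i'+{\textstyle\sum_j}f_{ij},\label{eqn:a}\\
d&=2m+2n-16,\qquad \ell=d/2+4-d_1,\label{eqn:b}\\
8\ka_i&=4d_i'+{\textstyle\sum_j}d_j\ka_j
+{\textstyle\sum_j}f_{ij}(\ka_i+\ka_j),\label{eqn:c}\\
0&=2m+{\textstyle\sum_j}d_j\ka_j
+{\textstyle\sum_j}d_j'(1-\ka_j).\label{eqn:d}
\end{align}
\end{theorem}

\begin{proof}
Let $A^y_i$ and $A^z_i$ be the divisors on $B$ defined by
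$y(P)=\wp(s-u_i)$ and $z(P)=\wp(s+u_i)$. They are the pull-backs of
$E_i+\bE_i$ in $Y$ and of $E_i+(F_z-E_i)$ in $Z$. By Lemma \ref{lem:flop},
\begin{equation}\label{eqn:A}
A^y_i=\tau_i+\tau_i'[h]+\sum_{j\ne i}\ve^y_{ij},\qquad
A^z_i=\tau_i+\tau_i'[-h]+\sum_{j\ne i}\ve^z_{ij},
\end{equation}
where $[c]$ means translation by $c$. Their degrees are $m_y+2$ and
$m_z+2$, which gives (\ref{eqn:a}). Their moments are $\mu_y+2\ka_i$ and
$\mu_z-2\ka_i$, so by (\ref{eqn:nu})
\begin{equation}\label{eqn:mom}
\mu_y-\mu_z+4\ka_i=2d_i'+\tfrac12{\textstyle\sum_j}f_{ij}(\ka_i+\ka_j).
\end{equation}

Now project $P$ to the plane of $Y$. Put
\[
I_1=P^*e_1=A^z_1-\tau_1+\ve_\al,\qquad I_2=P^*e_2=A^y_1-\tau_1,
\]
so that $\deg(I_1+I_2)=m+n+4-2d_1$. Since $P$ misses $\D$, the cubic pulls
back to $I_1+I_2+\tau_2+\dots+\tau_8$. The line through the two moving
points pulls back to $I_1+I_2+\tau_1$. This line has degree $8$ in $s$,
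because it contains a general point $x$ of the cubic exactly when
$\pm2s=x+u_1$. Thus
\[
3\ell=\deg(I_1+I_2)+d-d_1,\qquad \ell+8=\deg(I_1+I_2)+d_1,
\]
and (\ref{eqn:b}) follows. By Abel's theorem, the points where the plane
cycle $P_*B$ meets the cubic add up to its degree times $\chi(H)$. Applying
$\nu$ we get
\[
-\ka_1\ell=-\ka_1\deg(I_1+I_2)+2\la I_2\ra-2\la I_1\ra
+{\textstyle\sum_{j\ge2}}d_j\ka_j .
\]
As $\la I_2\ra-\la I_1\ra=\mu_y-\mu_z+4\ka_1$, this says that
\begin{equation}\label{eqn:abel}
{\textstyle\sum_j}d_j\ka_j=2(\mu_z-\mu_y).
\end{equation}
Together with (\ref{eqn:mom}) it gives (\ref{eqn:c}). Finally,
$y'(s)=z(s-h)$ and $z'(s)=y(s+h)$, so that $\mu_y'=\mu_z+m_z$ and
$\mu_z'=\mu_y-m_y$. Adding (\ref{eqn:abel}) for $P$ and for $P'$ gives
(\ref{eqn:d}).
\end{proof}

\section{Territory Theorem}\label{sec:territory}

The reflection (\ref{eqn:refl}) changes $\sum\ka_i^2$ by $4\nu(U)$, and the
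orbits of the affine Weyl group are discrete. After a B\"acklund
transformation we may therefore assume that $\ka$ lies in the alcove
\begin{equation}\label{eqn:alcove}
\ka_1\le\ka_2\le\dots\le\ka_8,\qquad \ka_1+\ka_2+\ka_3+\ka_4\ge0 .
\end{equation}
Then $\ka'$, read backwards, also lies in the alcove. Applying the half
step if necessary, we may assume that either $\ka\in[0,1]^8$ or $\ka_1<0$.
Put $k=0$ in the first case. In the second, let $k$ be the number of
indices $i$ with $\ka_i=\ka_1$; then $1\le k\le3$ by (\ref{eqn:alcove}).
Put also $\lambda=\deg P^*L_{23}=\ell-d_2-d_3$.

\begin{theorem}\label{thm:territory}
For $1\le i\le k$ we have $d_i'=0$, and $f_{ij}=0$ whenever
$\ka_i+\ka_j>0$. Moreover:
\begin{itemize}
\item[$(0)$] if $k=0$, then $m=0$, and $d_j=0$ unless $\ka_j=0$;
\item[$(1)$] if $k=1$, then $n=0$, and $f_{1j}=0$ unless $\ka_1+\ka_j<0$;
\item[$(2)$] if $k=2$, then $d_3=0$ and $\lambda=f_{12}$;
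\item[$(3)$] if $k=3$, then $\lambda=d_4=\dots=d_8=0$, and $f_{ij}=0$ for
all $i\le3$ and all $j$.
\end{itemize}
\end{theorem}

\begin{proof}
For $k=0$ every term of (\ref{eqn:d}) is nonnegative, which proves (0). Let
$k\ge1$. Put $f^-_{ij}=f_{ij}$ if $\ka_i+\ka_j<0$ and $f^-_{ij}=0$
otherwise. By (\ref{eqn:nu}), the $y$-walls counted by the $f^-_{ij}$ lie
in $\nu<0$ and the $z$-walls lie in $\nu>0$. They are thus disjoint, and
(\ref{eqn:L}) gives
\begin{equation}\label{eqn:lambda}
\lambda\ge f^-_{12}+f^-_{13}+f^-_{23}.
\end{equation}
Consider the linear forms on $\mathbb{R}^8$
\[
\Psi_i(x)=d_i'\,{\textstyle\sum_j}x_j+{\textstyle\sum_j}d_jx_j
+{\textstyle\sum_j}f^-_{ij}(x_i+x_j)-8x_i .
\]
Equation (\ref{eqn:c}) becomes
\begin{equation}\label{eqn:neg}
\Psi_i(\ka)=-\sum_{j\,:\,\ka_i+\ka_j>0}f_{ij}(\ka_i+\ka_j)\le0 .
\end{equation}
Let $b_1,\dots,b_8$ be the unit vectors and put
\begin{gather*}
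v=(-1,-1,-1,1,1,1,1,1),\qquad w_1=(-3,1,1,1,1,1,1,1),\\
w_2=v+2b_3,\qquad w_3=v+2(b_4+\dots+b_8).
\end{gather*}
Using (\ref{eqn:a}) and (\ref{eqn:b}) we compute
\begin{equation}\label{eqn:values}
\begin{array}{rcll}
\Psi_i(b_j)&=&d_i'+d_j+f^-_{ij}&(j\ne i),\\[1mm]
\Psi_i(v)&=&2d_i'+2(\lambda-f^-_{i1}-f^-_{i2}-f^-_{i3})&(i\le3),\\[1mm]
\Psi_1(w_1)&=&8d_1'+2n+2\sum_j(f_{1j}-f^-_{1j}).
\end{array}
\end{equation}
By (\ref{eqn:lambda}) all these are sums of nonnegative terms. Hence
$\Psi_i(w_l)\ge0$ for $i\le l\le3$.

Put $c_1=(\ka_2-\ka_1)/4$, $c_2=(\ka_3-\ka_2)/2$ and
$c_3=(\ka_4-\ka_3)/4$, so that $c_l=0$ for $l<k$ and $c_k>0$. For
$0\le\theta\le1$ the vector
\[
r=\ka-\theta\,(c_1w_1+c_2w_2+c_3w_3)
\]
has nondecreasing entries, with $r_1=\dots=r_k$. Its first entry is
negative for $\theta=0$ and equals $(\ka_1+\dots+\ka_4)/4\ge0$ for
$\theta=1$. Choose $\theta>0$ so that $r_1=0$. Then for $i\le k$,
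\[
\Psi_i(\ka)=\theta\sum_{l=k}^3c_l\Psi_i(w_l)
+\sum_{j>k}r_j\Psi_i(b_j)\ge0 .
\]
So the sum in (\ref{eqn:neg}) vanishes, and $\Psi_i(w_k)=0$. The assertions
can now be read off from (\ref{eqn:values}). For $k=3$ note two things.
First, $\ka_i+\ka_j>0$ for $i\le3<j$ by (\ref{eqn:alcove}). Second,
$\lambda$ equals the sum of any two of $f_{12},f_{13},f_{23}$, so all three
vanish by (\ref{eqn:lambda}).
\end{proof}

\section{Constant Solutions}\label{sec:const}

\begin{lemma}\label{lem:k0}
If $k=0$, then $P$ is as in Example $\ref{ex:two}$, up to the order of the
$u_i$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:territory}, $y=\wp(\xi)$ and $z$ are constant on $P$.
At most four $\ka_j$ vanish, and $d_j\le\deg A^y_j=2$. So $d\le8$, and
$n\le12$ by (\ref{eqn:b}). Hence some wall $s$ of $\al$ is OFF. Over it the
two moving points of the plane coincide, and the projections $y$, $z$ from
them are related by $\iota_{2s}$ away from the flopped curve. Thus
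$z=\iota_\zeta(y)$ on $P$ for some $\zeta\in J[2]$.

Contract $E_8,\dots,E_1$ in $Y$ to get a family of ruled surfaces. The
image of $P$ can meet $D$ only at the points $u_i$. It lies on the closure
$\Gamma$ of $\{z=\iota_\zeta(y)\}$. For every $s$ the curve $\Gamma_s$ has
degree one on the fibers of $y$. It therefore does not contain $D$, and it
cuts on $D$ the four distinct points $x$ with $2x=\zeta$.

Take such an $x$ and $s=x+\xi$. The fiber $y=\wp(\xi)$ cuts
$[x]+[x+2\xi]$ on $D$. Suppose that $2\xi$ is not of exact order two. Then
this fiber is not a component of $\Gamma_s$, so the two meet only at $x$.
Hence $P(s)$ maps to $x$, and $x$ is one of the $u_i$. This holds for all
four $x$, so the strict transform of the general $\Gamma_s$ is a nodal
curve through $P(s)$, a contradiction. Thus $\om=2\xi$ has order two, and
$y$, $z$ are fixed by $\iota_\om$.

Suppose next that some $P(s)$ maps to a point $x\in D$. Then $x-s=\pm\xi$
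and $x+s=\pm\xi+\zeta$, with independent signs. So $2s\in J[2]$ and
$z=\iota_{2s}(y)$. Taking $\zeta=2s$ above, we get $2x=2s$, that is,
$2\xi=0$, which is false. Hence all $\tau_i$ vanish, and so do all
$\tau_i'$ by the same argument. By (\ref{eqn:A}),
$A^y_i=\sum_j\ve^y_{ij}$. For any $x\in J$, evaluate this at $s=x+\xi$. The
multiplicity of $A^y_i$ there is one if $u_i\in\{x,x+\om\}$ and zero
otherwise, while $\ve^y_{ij}$ can be nonzero there only if
$u_i+u_j=2x+\om$. So the ON walls match the indices with $u_i=x$
bijectively to those with $u_j=x+\om$.
\end{proof}

\begin{lemma}\label{lem:k1}
The case $k=1$ does not occur.
\end{lemma}

\begin{proof}
Let $S$ be the blow-up of the plane of $Y$ at $u_2,\dots,u_8$. It is a weak
del Pezzo surface of degree two, independent of $s$. Its anticanonical map
sends $S-D$ to $\C^2$ and is finite away from the nodal curves. On any
model, the poles of the two coordinates of this map lie in
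$\D\cup e_1\cup e_2$.

Let $\nu(s)\le0$. By Theorem \ref{thm:territory} the divisors $\tau_1'$ and
$\ve_\al$ vanish, and the $\ve^z_{1j}$ vanish at $s$. So $P(s)\notin e_1$
in $Y$. After the flops in $\be^y_{12},\dots,\be^y_{18}$, which are
orthogonal to $e_1$, the point $P(s)$ misses $e_2$ as well. For
$\nu(s)\ge0$ we argue likewise from $Z$. So the two coordinates have no
poles on $P$. Hence $P$ is a constant point of $S$, and $\ell=0$.

It follows that $d_2=\dots=d_8=0$ and that all $P^*L_{jl}$ vanish. By
(\ref{eqn:b}), $d_1=8$ and $m=12$. Each $\be^y_{ij}$ has intersection
number $-1$ with some $L_{jl}$, so the first flop with $\ve^y_{ij}\ne0$
would make $P^*L_{jl}$ negative. The same applies to $z$, and so all
$f_{ij}$ vanish. Now (\ref{eqn:a}) gives $d_2'=\dots=d_8'=8$. Then
(\ref{eqn:b}) for $P'$ gives $n'=24$, contrary to $n'\le16$.
\end{proof}

\section{Conics on a Double Plane}\label{sec:conic}

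\begin{lemma}\label{lem:k2}
If $k=2$, then a B\"acklund transformation carries $P$ to a solution in
Example $\ref{ex:two}$.
\end{lemma}

\begin{proof}
{\sl Step 1: a constant coordinate.}
The pencil $G=H-E_2$ consists of the lines through $u_2$ in the plane of
$Y$. Let $g$ be its coordinate, normalized by $g|_D=\wp(\xi)$ with
$\xi=x-\chi(G)/2$. The walls of $\be^y_{12}$ lie in $\nu<0$ and those of
$\be^z_{12}$ in $\nu>0$. Away from these walls $g$ is a morphism on $Y$.
Over them it is a morphism on the flop of $Y$ in $\be^y_{12}$, or of $Z$ in
$\be^z_{12}$, respectively. So a fiber $\Phi$ of $g$ pulls back under
$g(P)$ to $P^*\Phi-\ve^y_{12}-\ve^z_{12}$, with $P^*\Phi$ computed in $Y$.

For $j\ge3$ the divisor $L_{2j}+E_j$ is the fiber over a constant $g_j$.
Taking $j=3$, we see that $g(P)$ has degree $\lambda+d_3-f_{12}=0$. Thus
$g(P)=g_0=\wp(\xi_0)$ is constant, $g_0\ne g_j$, and
$P^*L_{2j}=\ve^y_{12}+\ve^z_{12}$. For $i\le2<j$, (\ref{eqn:L}) now gives
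$\ve^y_{ij}\le\ve^z_{12}$ and $\ve^z_{ij}\le\ve^y_{12}$. By (\ref{eqn:nu}),
$f_{ij}$ can then be nonzero only if $\ka_i+\ka_j>0$. So $f_{ij}=0$ by
Theorem \ref{thm:territory}.

The divisor $\bE_1+(F_z-E_2)$ is the fiber over $\wp(2s-c)$, where
$c=(u_1-u_2)/2$. Its pull-back in $Y$ is now
$\ve^y_{12}+\ve^z_{12}+\ve_\al$. Hence the divisor $\{\wp(2s-c)=g_0\}$
equals $\ve_\al$, which is reduced and contained in $\{4s=0\}$. So
$c\pm\xi_0$ are distinct points of $J[2]$, and
\begin{equation}\label{eqn:omega}
\om:=2\xi_0=u_1-u_2\quad\mbox{has order two in }J.
\end{equation}

{\sl Step 2: the family of conics.}
Flop the model $W$ of (\ref{eqn:W}) in $G-F_y$, so that $g$ becomes a
morphism, and contract $\bE_1,\bE_2$. We get a family of weak del Pezzo
surfaces $S=S_s$ of degree two, on which the singular fibers of $g$ lie
over $g_3,\dots,g_8$. Since $d_1'=d_2'=0$, the section $P$ never meets $D$
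in this family. The canonical class $K$ of $S$ satisfies
\[
-K=G+\de-\al,\qquad (T^{-1})^*G=-2K-G .
\]
Put $\rho=\chi(\de-\al)=4(s-h)$. Choose coordinates $X_0,X_1,X_2$ on the
anticanonical plane so that $D=\{X_0=0\}$ and $P$ maps to $(1:0:0)$.

Let $\rho\ne0$ in $J$. Then $G$ and $-K$ cut different pencils on $D$, so
the map $(g,-K):S\to\P^1\times\P^2$ embeds $D$. It is therefore birational
onto a divisor of bidegree $(2,2)$, say
\[
Q=Q_2+2X_0Q_1+X_0^2Q_0=0 .
\]
Here $Q_i$ is a form of degree $i$ in $X_1,X_2$ and a binary quadratic form
in $g$, locally holomorphic in $s$. Let $R(g)$ and $\Delta(g)$ be the
determinants of the quadratic forms $Q_2$ and $Q$. The quartic $R$ vanishes
at the four branch points of $\wp$. A smooth fiber of $g$ over any other
point maps onto a smooth conic, because its two points on $D$ have distinct
images. So the zeros of the sextic $\Delta$ lie among the $g_j$ and the
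branch points. In particular $\Delta(g_0)\ne0$, and $R$, $\Delta$ depend on
$s$ only through nonzero scalar factors.

For general $s$, the covering involution of $S\to\P^2$ exchanges the
pencils $G$ and $-2K-G$, and acts on $D$ by $x\mapsto\chi(-K)-x$. It thus
carries $g$ to $g\circ T^{-1}$, which also equals $g_0$ at $P$. Since $P$
is on no nodal curve, the only points of $S$ over $(1:0:0)$ are $P$ and its
conjugate. Hence $Q_0$ is a nonzero multiple of $(g-g_0)^2$. We conclude
that
\[
\Delta/(Q_0R)=\Theta(g)/\varphi(s),
\]
where $\Theta$ is a fixed rational function with a double pole at $g_0$,
and $\varphi$ is a rational function on $B$ {\sl whose poles satisfy}
$\rho=0$.

{\sl Step 3: a symmetry of $Q_1$.}
Let $\Omega_s$ be the divisor of $Q_1$ on $D$, in the coordinate $\xi$. It
has degree six and sum $\rho$. Its image under $\wp$ is the zero divisor of
$Q_0R-\Delta$, the resultant of $Q_1$ and $Q_2$. Extend $\Omega_s$ to all
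$s$ by continuity. As $\rho$ varies, $\varphi$ is not constant. At a pole
of $\varphi$, the divisor $\Omega_s$ consists of the four points of $J[2]$
and two points from $\{\pm\xi_0\}$. Its sum is $\rho=0$, while
$2\xi_0\ne0$. So at every pole
\begin{equation}\label{eqn:pole}
\Omega_s=J[2]+[\xi_0]+[-\xi_0].
\end{equation}

Let $\xi\mapsto\xi^*$ be the local involution at $\xi_0$ that preserves
$\Theta(\wp(\xi))$. For $s$ near a pole, (\ref{eqn:pole}) shows that
$\Omega_s$ has exactly one point $\xi$ near $\xi_0$ and one near $-\xi_0$.
The latter must be $-\xi^*$. Let $\Omega\subset B\times J$ be the divisor
swept out by the moving points of $\Omega_s$, and $\Omega^\xi$ its fiber
over $\xi\in J$. For $\xi$ near $\xi_0$ this fiber lies near the poles,
because $\varphi=\Theta(\wp(\xi))$ on it. Therefore
\[
\Omega^{\xi}=\Omega^{-\xi^*}\qquad\mbox{for $\xi$ near $\xi_0$}.
\]
The map $J\to B$ sending $\xi$ to the sum of $\Omega^\xi$ is affine. Its
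linear part is dual to that of $s\mapsto\rho$, so it has finite kernel.
Thus $\xi+\xi^*$ is constant, equal to $2\xi_0=\om$. It follows that
$\Omega$ is invariant under $\xi\mapsto\xi+\om$. By (\ref{eqn:pole}) so is
the fixed part of $\Omega_s$, and hence so is $\Omega_s$.

{\sl Step 4: the involution.}
Let $s$ be general. Choose coordinates in which $g_0=0$ and the translation
by $\om$ acts on $D$ by $(g;X_1,X_2)\mapsto(-g;X_1,-X_2)$. The form $Q_0$
is invariant. The equation $Q_2$ of $D$ is invariant too: it contains the
monomial $X_1^2$, since $D$ contains no fixed point. By Step 3, $Q_1$ is
invariant up to sign. Multiplying $X_0$ by this sign, we obtain an
involution of $\{Q=0\}$. It lifts to the minimal resolution $S$. The lift
fixes $P$, since the fiber over $g_0$ is embedded. By (\ref{eqn:omega}) it
lifts further to $X_s$, where it exchanges $\bE_1$ and $\bE_2$.

The involution exchanges the singular fibers of $g$ on $S$ in pairs, except
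possibly one over the second fixed point of $\iota_\om$. That point is not
a branch point, so the fiber is a chain whose two ends are exchanged. It
needs an even number of contractions, as the total number is six. So we can
contract $S$ equivariantly, two curves at a time, to a ruled surface. This
surface has a smooth anticanonical curve, so it is $\mathbb{F}_0$,
$\mathbb{F}_1$ or $\mathbb{F}_2$. It is not $\mathbb{F}_1$, whose
$(-1)$-section would meet $D$ in a fixed point. Hence the contracted
classes arise from $E_3,\dots,E_8$ by a permutation and an even number of
substitutions $E_j\mapsto G-E_j$. This is a B\"acklund transformation,
because $G-E_3-E_4$ is the root of (\ref{eqn:refl}). After it, the
involution fixes $F_y,F_z$ and exchanges the $E_i$ in pairs. So $u$ is as
in Example \ref{ex:two}, and $P$ is fixed by $(\iota_\om,\iota_\om)$.
\end{proof}

\section{A Double-Six on a Cubic Surface}\label{sec:cubic}

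\begin{lemma}\label{lem:k3}
If $k=3$, then $P$ is as in Example $\ref{ex:three}$, up to the order of
the $u_i$.
\end{lemma}

\begin{proof}
The exceptional classes for the plane $H_1$ of $W$ are
$\bE_1,\bE_2,\bE_3$, $E_4,\dots,E_8$ and $E_9:=L_{23}$. By Theorem
\ref{thm:territory} and Lemma \ref{lem:flop}, $P$ misses all of them in
$W$. So its image in $\P^2$ avoids the cubic. The complement of the cubic
is affine, so this image is a constant point $P_0$.

{\sl Step 1: the first three points.}
On the Weierstrass cubic of the model, $\bE_i$ lies over $c-u_i-u_9/3$,
where $c=2t/3$. Let $l_c$ be the line through the points with $i=2,3$. Its
third point moves as $-2c$, so $l_c$ has degree $1+1+4=6$ in $c\in J$. The
corresponding class is $H_1-\bE_2-\bE_3=F_z-E_1$, whose pull-back by $P$ is
now $\ve_\al$. Hence $P_0\in l_c$ for six distinct values of $c$, all with
$3c=4s=0$. For $c\in J[3]$ the line $l_c$ cuts out the translate by $c$ of
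the divisor $\sum_{i\le3}[-u_i-u_9/3]$.

Suppose that these nine lines are distinct. The group $J[3]$ acts linearly
on $\P^2$ and permutes them. Any image of $P_0$ under it lies on six of the
lines, hence on at least three of those through $P_0$. So $P_0$ is fixed by
all of $J[3]$. This is impossible, as the action is irreducible. Thus the
divisor is invariant under some $\eta$ of order three, which means that
$\{u_1,u_2,u_3\}$ is a coset of $\la\eta\ra$. The lines $l_c$ with
$c\in J[3]$ are then the three sides of the invariant triangle. The point
$P_0$ lies on two of them, so it is fixed by $\eta$.

Exchanging $y$ and $z$, we see that $P$ is also a fixed point of $\eta$ in
the plane given by $H_1+\al$. By $T$-invariance the same holds in the plane
given by
\[
H_2=(T^{-1})^*(H_1+\al)=H_1+2(\de-\al).
\]

{\sl Step 2: the other six points.}
Let $s$ be general and let $S$ be the weak cubic surface obtained by
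contracting $\bE_1,\bE_2,\bE_3$. On it,
\[
\de-\al=2H_1-E_4-\dots-E_9,\qquad H_1+H_2=-2K_S .
\]
Put again $\rho=\chi(\de-\al)=2t-q$. For $i=1,2$ let
$V_i\subset H^0(D,H_i)$ be the pencil cut by the lines through $P$ in the
plane $H_i$, and $\pi_i:D\to\P^1$ its map. Let $V$ be the span of the
products $v_1(x)\,v_2(x+\rho)$ with $v_i\in V_i$. The two factors move in
base-point-free pencils whose classes differ by $\rho\ne0$, so $\dim V=4$.
We claim that some $\vartheta\in V$ has divisor $[u_4]+\dots+[u_9]$.

This is a statement about six points on a plane cubic and a point $P_0$ off
it. As $h^1(S,H_i)=0$, the spaces $V_i$ and $V$ vary continuously with
these points, and we may assume them to be in general position. Blow up
$P$, with exceptional class $E_P$. The Geiser involution of the resulting
del Pezzo surface exchanges the conic bundles $H_1-E_P$ and $H_2-E_P$. It
takes the fiber containing $E_j$ to the fiber containing the line
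$E_j+\de-\al$, which meets $D$ at $u_j+\rho$. So a single M\"obius map
takes $\pi_1(u_j)$ to $\pi_2(u_j+\rho)$ for all $j=4,\dots,9$. Its bilinear
equation is the desired $\vartheta$.

In our situation each $V_i$ is spanned by two sides of an invariant
triangle. The translation by $\eta$ multiplies their ratio by a primitive
cube root of unity. So $V$ has a basis of four products that are
eigenvectors. One eigenvalue occurs twice and the other two occur once
each. The divisors of these products move with $t$, whereas the divisors of
$\vartheta$ and of its eigencomponents do not. For general $t$, no nonzero
eigencomponent of $\vartheta$ can therefore be a multiple of one product.
Hence $\vartheta$ is an eigenvector, and $u_4,\dots,u_9$ form two cosets of
$\la\eta\ra$. Since $u_9=-3u_1$, the parameters are as in Example
\ref{ex:three}, and $P$ is a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
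Normalize the solution as in \S\ref{sec:territory}. The four values of $k$
are covered by Lemmas \ref{lem:k0}, \ref{lem:k1}, \ref{lem:k2} and
\ref{lem:k3}.
\end{proof}

\section{The Riccati Locus}\label{sec:riccati}

Theorem \ref{thm:main} answers Problem \ref{prob}. It does not decide which
Riccati solutions are algebraic. For these the divisors $P^*L$ need not be
effective, so the argument of \S\ref{sec:territory} does not apply. That
question is a linear one, about the Galois groups of elliptic
hypergeometric equations, and the generic case is studied in \cite{ADR}. We
have also confined ourselves to Sakai's equation, which is the translation
by a root of $E_8^{(1)}$. Translations by longer vectors define other
equations and are not covered here.

\end{document}
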